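# The Elekes–Nathanson–Ruzsa bound for convex sets is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the minimum of |A+B|, over convex sets A of size n and arbitrary sets B of size m, has order n√m + m. This answers a question of Ruzsa and Solymosi, who noted that no example with |A+B| ≤ (nm)^{1−c} was known. The same construction gives convex sets whose Sidon subsets all have size O(n^{2/3}), as proposed by Bloom, Führer and Roche-Newton. A modular variant gives an increasing sequence of N^{3/4−o(1)} integers in [1,N] with distinct consecutive sums, improving the exponent 1/2 in a problem of Erdős and Harzheim.

## 1. Introduction

A set A = {a₁ < … < aₙ} ⊂ ℝ is *convex* if its gaps a_{i+1} − a_i are strictly increasing. A set is *Sidon* if a+b = c+d has no solutions in it other than those with {a,b} = {c,d}. All implied constants are absolute.

### 1.1 The main problem

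Elekes, Nathanson and Ruzsa [ENR], improving on Hegyvári [H], proved that |A+B| ≫ n^{3/2} whenever A is convex and |A| = |B| = n. More generally,

$$|A+B|\gg |A|\,|B|^{1/2}. \tag{1}$$

Ruzsa, Shakan, Solymosi and Szemerédi [RSSS] proved (1) assuming only that the gaps of A are distinct, and showed that it is sharp in that larger class. Their example is not convex. For convex A and B = ±A, the exponent 3/2 can be improved: see Schoen and Shkredov [SS] and, for recent progress, Cushman, Demeter and Wu [CDW].

Ruzsa and Solymosi [RS, Question 4] asked: *what is the best bound on |A+B| if A is convex?* They recorded that no lower bound better than (1) was known, and that no construction was known with |A+B| ≤ (|A||B|)^{1−c} for any c > 0. For sets of equal size, this left the exponent anywhere between 3/2 and 2. I know of no later progress on either side.

We answer the question for all sizes, up to a constant factor.

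**Theorem 1.** *For n, m ≥ 1, let σ(n,m) be the minimum of |A+B| over convex A ⊂ ℝ with |A| = n and arbitrary B ⊂ ℝ with |B| = m. Then*

$$\tfrac15\,(n\sqrt m+m)\ \le\ \sigma(n,m)\ \le\ 16\,(n\sqrt m+m).$$

*The upper bound holds with sets of integers. In particular, σ(n,n) has order n^{3/2}.*

The upper bound is the new part.

### 1.2 Two further results

Bloom, Führer and Roche-Newton [BFR] constructed convex sets of size n whose Sidon subsets all have size O(n^{3/4}). They suggested that O(n^{2/3}) might be attainable, and conjectured that every convex set of size n has a Sidon subset of size n^{2/3−o(1)}. We supply the construction they sought.

**Theorem 2.** *For every sufficiently large n there is a convex set of n integers with no Sidon subset larger than 5n^{2/3}.*

Next, let f(N) be the largest k for which there are integers 1 ≤ b₁ < … < b_k ≤ N such that the sums b_u + b_{u+1} + … + b_v, for u ≤ v, are all distinct. Equivalently, f(N)+1 is the largest size of a convex Sidon set of integers with all gaps at most N.

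Estimating f(N) is a problem of Erdős and Harzheim [EP]. The lower bounds known to me have order N^{1/2}. For example, an interval of integers ending at N gives f(N) ≥ (2−o(1))√N; see Hegyvári, Pach and Tang [HPT, §3], with K = 1.

**Theorem 3.** *There is a constant C such that, for all sufficiently large N,*

$$f(N)\ge N^{3/4}\exp\big(-C\sqrt{\log N}\big).$$

Theorem 3 does not determine the order of f(N), and the conjectured lower bound matching Theorem 2 remains open. Nor does Theorem 1 decide Erdős's conjecture that |A+A| ≥ |A|^{2−o(1)} for convex A.

### 1.3 The method

We use the key idea of Bhowmick, Lund and Roche-Newton [BLR], which goes back to Ruzsa and Zhelezov [RZ]. One takes arithmetic progressions with slowly increasing common differences, makes each slightly convex, and glues them into one convex set. In [BLR], [RZ] and [BFR], the perturbation is a polynomial in the *index* of the point.

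For Theorems 1 and 2, we instead make the perturbation a step function of the point's *position*, with exponentially growing steps. This function is strictly convex along all our progressions at once. It is also constant on intervals, which produces the additive structure.

For Theorem 3, we glue arcs of a parabola while preserving a congruence modulo a prime.

## 2. Convex sets covered by few translates of a progression

**Proposition 4.** *Let n, K ≥ 1 be integers, and put L = ⌈2n/K⌉, T = KL and M = 2^L. Let*

$$P=\{M(kT+v):\ k,v\in\mathbb Z,\ 0\le k,v<K\}.$$

*Then |P| = K² and |P ± P| ≤ (2K−1)². Moreover, some convex set of n integers is contained in a union of L translates of P.*

**Proof.** The statements about P are immediate, since T ≥ K.

Every integer x with 0 ≤ x < KT has a unique expansion

$$x=k(x)\,T+c(x)\,K+v(x),\qquad 0\le k(x)<K,\quad 0\le c(x)<L,\quad 0\le v(x)<K.$$

Define x₁ < … < xₙ backwards by

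$$x_n=KT-1,\qquad x_{i-1}=x_i-K-k(x_i)\quad (i=n,\dots,2).$$

Each step has length at most 2K−1, and KT−1 ≥ 2Kn−1. So all terms stay in [0,KT), and the definition makes sense. Write k_i = k(x_i) and c_i = c(x_i), and set

$$a_i=Mx_i+2^{c_i},\qquad A=\{a_1,\dots,a_n\}.$$

*The covering.* We have

$$a_i=M\big(k_iT+v(x_i)\big)+\big(MKc_i+2^{c_i}\big).$$

Hence A lies in the union of the L translates P + (MKc + 2^c), for 0 ≤ c < L.

*Convexity.* For 2 ≤ i ≤ n, the gap

$$\delta_i=a_i-a_{i-1}=M(K+k_i)+2^{c_i}-2^{c_{i-1}}$$

is positive, because 2^{c_{i−1}} < M. For 2 ≤ i < n,

$$\delta_{i+1}-\delta_i=M(k_{i+1}-k_i)+2^{c_{i+1}}+2^{c_{i-1}}-2^{c_i+1}. \tag{2}$$

The sequence k_i is nondecreasing, so there are two cases.

- If k_{i+1} > k_i, the first term of (2) is at least 2^L ≥ 2^{c_i+1}.
- If k_{i+1} = k_i, then x_{i+1} − x_i ≥ K forces c_{i+1} ≥ c_i + 1. So the second term of (2) is at least 2^{c_i+1}.

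The third term is positive, so (2) is positive in both cases. ∎

## 3. Proofs of Theorems 1 and 2

**Upper bound in Theorem 1.** Apply Proposition 4 with K = ⌈√m⌉ ≤ 2√m. Let B be any m-element subset of P. Then

$$|A+B|\le L\,|P+P|\le\Big(\frac{2n}{K}+1\Big)4K^2=8nK+4K^2\le16(n\sqrt m+m).$$

**Lower bound in Theorem 1.** This is known [ENR, RSSS]; we include a short proof for completeness. Put N = |A+B|. Clearly N ≥ m, which settles the case n = 1.

Let n ≥ 2. The (n−1)m pairs (a_i + b, a_{i+1} + b), with b ∈ B, are distinct, because the difference of a pair determines i. Define the *length* of a pair to be the difference of the ranks of its entries in the ordered set A+B.

For fixed b, the n−1 lengths sum to less than N. So at least half of all our pairs have length at most 2N/(n−1). On the other hand, A+B has at most Nt increasing pairs of length at most t. Therefore

$$\frac{(n-1)m}{2}\le\frac{2N^2}{n-1}.$$

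This gives 4N ≥ 2(n−1)√m ≥ n√m. Adding N ≥ m completes the proof. ∎

**Remark.** Let E(A,B) count the solutions of a+b = a′+b′ with a, a′ ∈ A and b, b′ ∈ B. For m ≤ n², Cauchy–Schwarz shows that our sets satisfy E(A,B) ≥ nm^{3/2}/32. So the standard Szemerédi–Trotter estimate E(A,B) ≪ |A||B|^{3/2} for convex A is also sharp throughout this range.

**Proof of Theorem 2.** Apply Proposition 4 with K = ⌈n^{1/3}⌉, so that L = (2+o(1))n^{2/3}. Let S ⊂ A be Sidon. Partition S into sets S₀, …, S_{L−1}, each contained in a translate of P.

Consider the differences s − s′, where (s,s′) is an ordered pair of distinct elements of the same part. They all lie in P − P, and they are distinct because S is Sidon. By Cauchy–Schwarz,

$$\frac{|S|^2}{L}-|S|\ \le\ \sum_c|S_c|\big(|S_c|-1\big)\ \le\ |P-P|\ \le\ 4K^2.$$

Hence |S| ≤ L + 2K√L = (2+2√2+o(1))n^{2/3}. Since 2+2√2 < 5, the theorem follows. ∎

## 4. Proof of Theorem 3

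As in the Sidon construction of Erdős and Turán [ET], we use the following fact. For an odd prime p and integers s_i ∈ [p,2p), the system

$$s_1+s_2=s_3+s_4,\qquad s_1^2+s_2^2\equiv s_3^2+s_4^2\pmod p \tag{3}$$

implies {s₁,s₂} = {s₃,s₄}. Indeed, eliminating s₂ gives 2(s₁−s₃)(s₁−s₄) ≡ 0 (mod p).

We will build a convex sequence y(s) ≡ s² (mod p), indexed by a large set S ⊂ [p,2p). It will have the property that y(s₁)+y(s₂) = y(s₃)+y(s₄) leaves only p^{1/3+o(1)} possible values of s₁+s₂−s₃−s₄. One extra digit of that size then forces (3).

Let d ≥ 7 be an integer, and put

$$R=2^d,\qquad D=2d,\qquad w=R^{d+2},\qquad W=20w,\qquad J=(R-3)^D.$$

By Bertrand's postulate, choose a prime p with WR^D ≤ p ≤ 2WR^D.

Call an integer z *good* if every set of w²+1 consecutive integers contains an integer congruent to 2zt modulo p, for some integer t with 0 ≤ t ≤ w.

### 4.1 Gluing modulo p

An arc of squares ending at v² has last gap 2v−1. An arc starting at u² has first gap 2u+1. The next lemma joins two such arcs by an intermediate gap in the correct residue class.

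**Lemma 5.** *Let z, z′ be integers with z′ good and z′ > z + w. There are integers v ∈ [z, z+w], u ∈ [z′, z′+2w] and g such that*

$$2v\le g<2u,\qquad g\equiv u^2-v^2\pmod p.$$

**Proof.** Put H = z′ − z and

$$F(v,h)=(v+h)^2-v^2-2v=2v(h-1)+h^2.$$

Then F(z,H+t) = F(z,H) + 2z′t + t². Since z′ is good, there are integers t ∈ [0,w] and e ∈ [w²,2w²] with F(z,H) + 2z′t ≡ −e (mod p).

Put h = H+t and e′ = e−t². Then

$$h-1\ge w,\qquad 0\le e'\le 2w^2,\qquad F(z,h)\equiv-e'\pmod p.$$

Let r = ⌈e′/(2(h−1))⌉ and ρ = 2(h−1)r − e′. Thus 0 ≤ r ≤ w and 0 ≤ ρ < 2h.

Take v = z+r, u = v+h = z′+r+t and g = 2v+ρ. These satisfy the required inequalities. Finally, F(v,h) = F(z,h) + 2(h−1)r ≡ ρ (mod p), which is the required congruence. ∎

### 4.2 A structured supply of good integers

We use the standard Cantor construction of badly approximable numbers, keeping track of digits.

**Lemma 6.** *There are integers 0 ≤ k(0) < … < k(J−1) < R^D with the following properties.*

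*(i) Each z_j := p + Wk(j) is good.*

*(ii) If j = Σ_{r<D} j_r(R−3)^r is the expansion of j in base R−3, then*

$$k(j)=\sum_{r<D}\big(j_r+3\varepsilon_r(j)\big)R^r\quad\text{with all }\varepsilon_r(j)\in\{0,1\}.$$

**Proof.** Put λ = 2WR^D/p ∈ [1,2]. Starting from [0,λ] at level 0, we construct closed intervals of length λR^{−r} at each level r ≤ D.

Let I be an interval of level r < D. Consider the rationals whose denominator b satisfies 6b² < R^r. Any two of them differ by more than 6R^{−r}. So at most one lies in the interval concentric with I and three times as long.

Cut I into R equal parts. Discard exactly three consecutive parts, chosen so that the others are at distance at least R^{−r−1} from that rational. If there is no such rational, discard the first three. The remaining R−3 parts are intervals of level r+1. They are at distance at least R^{−r−1} from *every* rational with 6b² < R^r.

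There are J intervals of level D. Write their left endpoints, in increasing order, as λk(j)R^{−D}. Property (ii) holds because three consecutive parts were discarded each time.

To prove (i), let ξ = λk(j)R^{−D}, so that ξ ≡ 2z_j/p (mod 1). Suppose 6b² < R^{D−1}, and let r be least with 6b² < R^r. Then 1 ≤ r < D and R^{r−1} ≤ 6b². Hence, for every integer a,

$$|\xi-a/b|\ge R^{-r-1}\ge\frac1{6R^2b^2}. \tag{4}$$

By Dirichlet's theorem, there is a reduced fraction a/b with 1 ≤ b ≤ w and |ξ − a/b| ≤ 1/(bw). Either 6b² ≥ R^{2d−1}, or (4) gives b ≥ w/(6R²) = R^d/6. Since R ≥ 128, in both cases

$$b\ge R^{d-1}\ge120R^{d-2}\ge 3p/w^2.$$

For 0 ≤ t < b, the point tξ is within 1/w ≤ 1/b of ta/b. The points ta/b run through all multiples of 1/b modulo 1. So every closed interval of length 3/b contains a point congruent modulo 1 to one of these tξ. Since 3/b ≤ w²/p, the integer z_j is good. ∎

Note that z_{j+1} ≥ z_j + 20w and [z_j, z_j+W) ⊂ [p,2p).

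### 4.3 The convex sequence

Put Λ = 16pw. We choose the lengths of the arcs so that the jth arc starts at height approximately Y₀ + Λj.

Set u₀ = z₀ and Y₀ = u₀². Suppose that 0 ≤ j ≤ J−2, and that we have integers u_j ∈ [z_j, z_j+2w] and Y_j ≡ u_j² (mod p). Write E_j = Y_j − Y₀ − Λj. Apply Lemma 5 with z′ = z_{j+1} and

$$z=\begin{cases}z_j+2w&\text{if }E_j\ge0,\\ z_j+10w&\text{if }E_j<0.\end{cases}$$

Call the resulting integers v_j, u_{j+1} and g_j. Then u_j ≤ v_j ≤ z_j + 11w. Define

$$y(s)=Y_j+s^2-u_j^2\quad(u_j\le s\le v_j),\qquad Y_{j+1}=y(v_j)+g_j.$$

By Lemma 5, Y_{j+1} ≡ u_{j+1}² (mod p), so the construction continues.

Let S ⊂ [p,2p) be the union of the integer intervals [u_j,v_j] for 0 ≤ j ≤ J−2. Then

$$y(s)\equiv s^2\pmod p\qquad(s\in S). \tag{5}$$

The successive gaps from Y_j to Y_{j+1} are

$$2u_j+1,\ 2u_j+3,\ \dots,\ 2v_j-1,\ g_j,$$

where only g_j occurs if u_j = v_j. Since 2v_j ≤ g_j < 2u_{j+1}, the gaps of the whole sequence are strictly increasing. They all lie in [2p,4p].

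There are v_j − u_j + 1 gaps from Y_j to Y_{j+1}.

- If E_j ≥ 0, this number is at most 4w. So 0 ≤ Y_{j+1} − Y_j ≤ Λ.
- If E_j < 0, it lies between 8w and 12w. So Λ ≤ Y_{j+1} − Y_j ≤ 3Λ.

By induction, −Λ ≤ E_j ≤ 2Λ for all 0 ≤ j ≤ J−1. Since Y_j ≤ y(s) ≤ Y_{j+1} on the jth arc, we obtain

$$-\Lambda\le y(s)-Y_0-\Lambda j\le3\Lambda\qquad(u_j\le s\le v_j). \tag{6}$$

Also 4p|S| ≥ Y_{J−1} − Y₀ ≥ Λ(J−2), so

$$|S|\ge4w(J-2). \tag{7}$$

### 4.4 Few linear defects

Define

$$Z=\{s_1+s_2-s_3-s_4:\ s_i\in S,\ \ y(s_1)+y(s_2)=y(s_3)+y(s_4)\}.$$

**Lemma 7.** *We have |Z| ≤ 68·20^D·W.*

**Proof.** Each s ∈ S lies in a unique interval [u_j,v_j]. Regard j, its digits j_r, the numbers ε_r(j), and τ = s − z_j ∈ [0,W) as functions of s.

For a quadruple as in the definition of Z and a function φ on S, write ∂φ = φ(s₁)+φ(s₂)−φ(s₃)−φ(s₄). By Lemma 6(ii),

$$s_1+s_2-s_3-s_4=W\sum_{r<D}\big(\partial j_r+3\,\partial\varepsilon_r\big)R^r+\partial\tau. \tag{8}$$

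Since ∂y = 0, inequality (6) gives |∂j| ≤ 8. So there are at most 17 choices for ∂j.

Next, ∂j = Σ_r (∂j_r)(R−3)^r. Once ∂j and ∂j₀, …, ∂j_{r−1} are fixed, this determines ∂j_r modulo R−3. As |∂j_r| ≤ 2(R−4), there are at most 4 choices for ∂j_r.

Finally, there are at most 5 choices for each ∂ε_r and at most 4W choices for ∂τ. By (8), |Z| ≤ 17·4^D·5^D·4W. ∎

### 4.5 Conclusion

Every nonzero element of Z has absolute value less than 2p. It therefore has at most log₂(2p) = O(d²) prime factors. By Lemma 7, at most 2^{O(d)}w primes divide some nonzero element of Z.

By Chebyshev's estimate, the tth prime is O(t log 2t). Since log w = O(d²), there is a prime

$$q\le 2^{O(d)}w$$

that divides no nonzero element of Z. For s ∈ S, define

$$a(s)=2q\,y(s)+(s\bmod q),$$

where the residue is taken in {0, …, q−1}.

*The sequence a(s) is convex.* Each of its gaps differs by at most q−1 from 2q times the corresponding gap of y. The gaps of y are strictly increasing integers in [2p,4p]. So the gaps of a are positive, strictly increasing, and at most 9pq.

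*Its values form a Sidon set.* Suppose a(s₁)+a(s₂) = a(s₃)+a(s₄). A sum of two residues lies in [0,2q). Comparing quotients and remainders on division by 2q therefore gives

$$y(s_1)+y(s_2)=y(s_3)+y(s_4),\qquad q\mid s_1+s_2-s_3-s_4.$$

By the choice of q, we get s₁+s₂ = s₃+s₄. Together with (5), this is the system (3). Hence {s₁,s₂} = {s₃,s₄}.

The consecutive sums of the gaps of a are exactly the positive differences of this Sidon set, so they are distinct. Thus f(9pq) ≥ |S|−1.

It remains to compare sizes. For d ≥ 7 we have J ≥ R^D(1 − 6d/2^d) ≥ R^D/2. By (7),

$$|S|-1\ge 2wJ\ge wR^D\ge 2^{3d^2}.$$

On the other hand, p ≤ 2^{3d²+O(d)} and q ≤ 2^{d²+O(d)}. So 9pq ≤ 2^{4d²+C₀d} for an absolute constant C₀.

Given large N, take the largest d with 4d² + C₀d ≤ log₂N. Then d = ½√(log₂N) − O(1). Since f is nondecreasing,

$$f(N)\ge2^{3d^2}\ge N^{3/4}\exp\big(-C\sqrt{\log N}\big).\qquad∎$$
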